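\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newcommand{\on}{\operatorname}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunt}{\widetilde{\on{Bun}}}
\newcommand{\id}{\on{id}}
\newcommand{\D}{\on{D}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\newtheorem{Lm}{Lemma}[section]
\newtheorem{Pp}{Proposition}[section]
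\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\begin{document}

\title[Eigen-sheaves for a metaplectic torus]{Hecke eigen-sheaves for a metaplectic torus\\ by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a split torus and $X$ a smooth projective curve. A $\theta$-datum and an integer $n$ define a $\mu_n$-gerbe over the stack of $T$-torsors on $X$. S.~Lysenko constructed irreducible Hecke eigen-sheaves on this gerbe by means of a finite Heisenberg group. We give a shorter proof of his theorem, in the same generality. The Heisenberg group and the non-degeneracy of its commutator are replaced by a comparison of two ranks. Uniqueness of the eigen-sheaf follows from the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we give a short proof of the main results of Lysenko's paper \cite{L}. They concern $\ell$-adic sheaves on a $\mu_n$-gerbe over the stack $\Bun_T$ of torsors under a split torus $T$ on a curve $X$ of genus $g$. The gerbe comes with an isogeny $T^\sharp\to T$, whose kernel $K$ has some order $e$, and with an action of $\Bun_{T^\sharp}$. By direct image, a character local system on $\Bun_{T^\sharp}$ produces a Hecke eigen-sheaf of rank $e^{2g}$. The essential claim is that, on each component, it is a sum of $e^g$ copies of one irreducible eigen-sheaf.

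The proof in \cite{L} presents the components of the gerbe as quotients by a central extension of $\on{H}^1(X,K)$. The commutator of this extension is identified with a cup-product pairing, which is non-degenerate, and the eigen-sheaf is induced from a maximal isotropic subgroup. D.~Gaitsgory and S.~Lysenko (\cite{GL}, Section~9) later described all eigen-sheaves, for more general gerbes, in terms of representations of a group of Heisenberg type; see also \cite{L2}. Their description gives uniqueness, and it rests on the same non-degeneracy. Over the complex numbers, L.~Chen and Y.~Zhao \cite{CZ} obtained a Betti form of the correspondence from nonabelian Poincar\'e duality.

Our argument is the following. Take an irreducible subsystem $V$ of the direct image, say of rank $r$. By adjunction it occurs $r$ times, so $r^2\le e^{2g}$. The $e^{2g}$ torsors in the kernel of $\Bun_{T^\sharp}\to\Bun_T$ preserve $V$, and they act by tensoring with local systems of rank one. Restriction to the curve shows that these are pairwise non-isomorphic. They all embed in $V^*\otimes V$, so $e^{2g}\le r^2$. Hence the copies of $V$ fill the direct image. No central extension or commutator is introduced, and we need neither the Weil pairing, nor Poincar\'e duality, nor the Stone--von Neumann theorem.

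The bound $r^2$ on the number of self-twists of an irreducible object is classical. It appears in S.~Mukai's work on semi-homogeneous bundles \cite{M} (see \cite{B} for their relation to Heisenberg groups) and in the theory of fully ramified characters (\cite{I}, Chapter~6). What we add is Lemma~\ref{Lm_twist}, which reads off enough self-twists from the formula for the action. For $\dim T=1$ its last step is a coprimality already used in the second proof of (\cite{L}, Proposition~5.1). The setting and the definitions are those of \cite{L}, and our proofs of Propositions~\ref{Pp_vanishing} and \ref{Pp_main}(i) follow the ideas given there.

\section{Main results}

\subsection{Notations}
We work over an algebraically closed field $k$ of any characteristic, and $\ell$ is a prime different from it. The curve $X$ is smooth, projective and connected, of genus $g$. We fix $x_0\in X(k)$. Derived categories of constructible $\Qlb$-sheaves on stacks are understood as in \cite{LO}. A \emph{subsystem} is a lisse subsheaf of a local system. Two elementary facts will be used freely. On a connected stack a subsystem is determined by one of its fibres. A connected group of automorphisms of a point acts trivially on the stalks at that point.

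Let $\Lambda$ be a lattice with dual $\check\Lambda$, and put $T=\Lambda\otimes\Gm$, $\check T=\check\Lambda\otimes\Gm$. The connected components $\Bun_T^\mu$ of the group stack $\Bun_T$ are indexed by the degree $\mu\in\Lambda$. Their coarse moduli spaces are projective, so regular functions on $\Bun_T$ are locally constant. For a $\check T$-torsor $\cA$ and $\nu\in\Lambda$, the associated line bundle is $\cL^\nu_\cA$.

We write line bundles on moduli stacks through their fibres; isomorphisms written in this way are always meant in families. The Deligne pairing (\cite{D}, Section~1.3), taken coordinatewise in dual bases, is a line bundle $\pair{\cA}{\cF}$ on $\Bun_{\check T}\times\Bun_T$. It is called $\cL^{univ}$ in \cite{L}. It is multiplicative in each variable, and
\begin{equation}
\label{eq_pairing}
\pair{\cA}{\cO(\nu x)}\iso(\cL^\nu_\cA)_x\qquad\text{for }\nu\in\Lambda,\ x\in X.
\end{equation}

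\subsection{}
Fix a $\theta$-datum for $\Lambda$ in the sense of (\cite{BD}, 3.10.3), with even symmetric form $\kappa$. We also view $\kappa$ as a map $\Lambda\to\check\Lambda$. The datum defines a line bundle $\lambda$ on $\Bun_T$, recalled in Section~\ref{sec_theta}. As in \cite{L}, we suppose that $T=\Aut(\cF)$ acts on $\lambda_\cF$ by the character $\kappa(\mu)$ whenever $\cF\in\Bun_T^\mu$.

Fix $n>1$ invertible in $k$ and a faithful character $\zeta\colon\mu_n(k)\to\Qlb^*$. Let $Y=\Bunt_{T,\lambda}$ be the stack of pairs $(\cF,\cU)$, where $\cF\in\Bun_T$ and $\cU$ is a line with an isomorphism $\cU^n\iso\lambda_\cF$. It is a $\mu_n$-gerbe over $\Bun_T$, with components $Y^\mu$, $\mu\in\Lambda$. A complex on a $\mu_n$-gerbe is \emph{genuine} if $\mu_n(k)$ acts on it by $\zeta$. We write $\D_\zeta$ for the category of genuine complexes bounded on each component. Put
$$
\Lambda^\sharp=\kappa^{-1}(n\check\Lambda),\qquad e=[\Lambda:\Lambda^\sharp],\qquad T^\sharp=\Lambda^\sharp\otimes\Gm,\qquad G=\Bun_{T^\sharp}.
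$$

\begin{Pp}
\label{Pp_vanishing}
One has $\D_\zeta(Y^\mu)=0$ for all $\mu\in\Lambda\setminus\Lambda^\sharp$.
\end{Pp}

\subsection{}
The inclusion $\Lambda^\sharp\subset\Lambda$ and the map $\kappa/n\colon\Lambda^\sharp\to\check\Lambda$ induce homomorphisms
$$
i_X\colon G\to\Bun_T,\qquad i_\kappa\colon G\to\Bun_{\check T}.
$$
The last piece of input is an $n$-th root of the restriction of the $\theta$-datum to $\Lambda^\sharp$. Its form is $\kappa/n$, and it defines a line bundle $\tau$ on $G$ with $\tau^n\iso i_X^*\lambda$. Put $Y^\sharp=G\times_{\Bun_T}Y$. Let $\pi\colon Y^\sharp\to Y$ be the projection, and $\gs\colon G\to Y^\sharp$ the section given by $\cU=\tau$.

The group stack $G$ acts on $\Bun_T$ by $\cT\cdot\cF=\cF\otimes i_X\cT$. This lifts to an action $a\colon G\times Y\to Y$, given by
\begin{equation}
\label{eq_action}
\cT\cdot(\cF,\cU)=(\cT\cdot\cF,\ \cU\otimes N_{\cT,\cF}),\qquad
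N_{\cT,\cF}=\tau_\cT\otimes\pair{i_\kappa\cT}{\cF}.
\end{equation}
We construct it in Section~\ref{sec_prelim}. The proofs in Section~\ref{sec_eigen} apply to any lifting of the form (\ref{eq_action}), whatever its associativity and unit constraints, and in particular to that of (\cite{L}, Section~5.2.3). For $\cT\in G(k)$ we write $a_\cT$ for the automorphism $y\mapsto\cT\cdot y$ of $Y$.

Let $E$ be a local system on $X$ for the $\Qlb$-torus dual to $T^\sharp$. Geometric class field theory attaches to it a rank one local system $AE$ on $G$, with fibre $\bigotimes_x E^{\mu_x}_x$ at $\cO(\sum_x\mu_xx)$. We only use that $AE$ is a character local system: its pull-back under the product map is identified with $AE\boxtimes AE$, compatibly with associativity and the unit.

\begin{Def}
An \emph{$E$-Hecke eigen-sheaf} is an object $M\in\D_\zeta(Y)$ together with an isomorphism $h\colon a^*M\iso AE\boxtimes M$ compatible with associativity and the unit.
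\end{Def}

Let $W\in\D_\zeta(Y^\sharp)$ be an object with an isomorphism $\gs^*W\iso AE$.

\begin{Pp}
\label{Pp_main}
{\rm (i)} The complex $\pi_!W$ is a local system and is naturally an $E$-Hecke eigen-sheaf.

\noindent
{\rm (ii)} There are an $E$-Hecke eigen-sheaf $\cK_E$ and a vector space $\VV$ of dimension $e^g$ with the following properties. For $\mu\in\Lambda^\sharp$ the restriction of $\cK_E$ to $Y^\mu$ is an irreducible local system of rank $e^g$, and $\pi_!W\iso\cK_E\otimes\VV$ over $Y^\mu$. On the other components $\cK_E$ is zero.
\end{Pp}

These two statements are Propositions~2.1 and 2.2 of \cite{L}, together with the ranks given in Remark~2.1 there. We also recover the uniqueness of $\cK_E$, which was expected in \cite{L} and is contained in the description in \cite{GL}.

\begin{Cor}
\label{Cor_unique}
An $E$-Hecke eigen-sheaf placed in cohomological degree zero is isomorphic, as an eigen-sheaf, to $\cK_E^{\oplus m}$ for some $m\ge 0$.
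\end{Cor}

\section{Preliminaries on $\theta$-data}
\label{sec_prelim}

This section only checks that (\ref{eq_action}) defines an action, as the statement of Proposition~\ref{Pp_main} presupposes. It replaces (\cite{L}, Sections~4.2.3 and 5.2.3), so that no lemma of that paper is needed.

\subsection{}
\label{sec_theta}
A $\theta$-datum with form $\kappa$ includes line bundles $\lambda^\gamma$ on $X$ for $\gamma\in\Lambda$. They carry a parity, which we forget. By (\cite{BD}, Proposition~3.10.7.1), $\theta$-data are equivalent to factorizable line bundles on the space of $\Lambda$-valued divisors on $X$. By (\cite{BD}, Proposition~4.9.1.2), every line bundle on that space descends uniquely to $\Bun_T$. This is the definition of $\lambda$. For $\gamma_1,\dots,\gamma_m\in\Lambda$ it gives an isomorphism over $X^m$
\begin{equation}
\label{eq_fact}
\lambda_{\cO(\gamma_1x_1+\dots+\gamma_mx_m)}\iso
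(\lambda^{\gamma_1}\boxtimes\dots\boxtimes\lambda^{\gamma_m})\Bigl(\sum_{j<l}\kappa(\gamma_j,\gamma_l)\{x_j=x_l\}\Bigr).
\end{equation}
Indeed, away from the diagonals this is the factorization isomorphism, and in the above equivalence $\kappa$ records its orders along the diagonals. The same holds for $\tau$ with the form $\kappa/n$.

\begin{Lm}
\label{Lm_bundles}
There are isomorphisms of line bundles on $G\times\Bun_T$ and on $G\times G$ respectively
\begin{align}
\lambda_\cF\otimes N_{\cT,\cF}^n&\iso\lambda_{\cT\cdot\cF},\label{eq_lambda}\\
\tau_\cT\otimes\tau_{\cT'}\otimes\pair{i_\kappa\cT}{i_X\cT'}&\iso\tau_{\cT\otimes\cT'}.\label{eq_tau}
\end{align}
\end{Lm}

\begin{proof}
Pull back to a power of $X$ by setting $\cT=\cO(\sum_j\gamma_jx_j)$ and $\cF=\cO(\sum_l\nu_lx'_l)$. By (\ref{eq_fact}), the bundle $\lambda_{\cT\cdot\cF}\otimes\lambda_\cF^{-1}\otimes\lambda_{i_X\cT}^{-1}$ becomes
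$$
\cO\Bigl(\sum_{j,l}\kappa(\gamma_j,\nu_l)\{x_j=x'_l\}\Bigr).
$$
By (\ref{eq_pairing}), $\pair{i_\kappa\cT}{\cF}$ is given by the same formula with $\kappa/n$ in place of $\kappa$. So the two sides of (\ref{eq_lambda}) become isomorphic after every such pull-back. The same computation for $\tau$ applies to (\ref{eq_tau}).

It remains to show that a line bundle $L$ on a component $Z$ of $G\times\Bun_T$ or $G\times G$ is trivial if all these pull-backs are. Using bases of the lattices, write $Z=\prod_{j=1}^s\Bun_{\Gm}^{\delta_j}$. For $d>2g$ consider
$$
X^{ds}\to(X^{(d)})^s\xrightarrow{f}Z,\qquad f((D_j)_j)=\bigl(\cO(D_j+(\delta_j-d)x_0)\bigr)_j.
$$
The composition is one of the above maps with some variables set equal to $x_0$, so $L$ becomes trivial on $X^{ds}$. The group $(S_d)^s$ acts on its line of global sections by a character. This character is trivial, as one sees in the fibre at $(x_0,\dots,x_0)$. Hence $f^*L$ is trivial. By Riemann--Roch, $(X^{(d)})^s$ is the complement of a closed substack of codimension at least two in a vector bundle over the smooth stack $Z$. The trivialization extends to this vector bundle, and we restrict it to the zero section.
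\end{proof}

\subsection{}
A choice of (\ref{eq_lambda}) turns the formula (\ref{eq_action}) into a morphism $a\colon G\times Y\to Y$.

\begin{Lm}
The morphism $a$ extends to an action lifting that of $G$ on $\Bun_T$.
\end{Lm}

\begin{proof}
From (\ref{eq_tau}) we get $N_{\cT',\cF}\otimes N_{\cT,\cT'\cdot\cF}\iso N_{\cT\otimes\cT',\cF}$. Rescale this isomorphism on each component so that its $n$-th power is compatible with (\ref{eq_lambda}). It then defines a constraint $\cT\cdot(\cT'\cdot y)\iso(\cT\otimes\cT')\cdot y$, which we may still multiply by an element of $\mu_n(k)$ on each component.

Put $\cT_\mu=\cO(\mu x_0)$ for $\mu\in\Lambda^\sharp$. Choose points $y_\nu\in Y(k)$ over $\cO(\nu x_0)$ for $\nu\in\Lambda$, and identifications $\cT_\mu\cdot y_\nu\iso y_{\mu+\nu}$ lifting the evident ones in $\Bun_T$. Normalize the constraint so that at $(\cT_\mu,\cT_{\mu'},y_\nu)$ it becomes the identity of $y_{\mu+\mu'+\nu}$. Since $N_{\cT_0,\cF}$ is trivial, there is a unit constraint $\cT_0\cdot y\iso y$, which we normalize in the same way. The axioms of an action now hold at one point of every component. Their failure is measured by locally constant $\mu_n$-valued functions, so they hold everywhere.
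\end{proof}

\section{Construction of the eigen-sheaves}
\label{sec_eigen}

\subsection{Vanishing}
We first dispose of the components outside $\Lambda^\sharp$.

\begin{proof}[Proof of Proposition~\ref{Pp_vanishing}]
Choose $\nu\in\Lambda$ such that $d=\kappa(\mu,\nu)$ is not divisible by $n$. A point $y\in Y^\mu(k)$ has automorphism group
$$
\Aut(y)=\{(t,z)\in T\times\Gm\mid \kappa(\mu)(t)=z^n\}.
$$
Let $\Gm$ map to it by $u\mapsto(\nu(u^n),u^d)$. Being connected, $\Gm$ acts trivially on the stalks at $y$ of the cohomology sheaves of a genuine complex. But a generator $u$ of $\mu_n(k)$ maps to $(1,u^d)$, which acts by $\zeta(u)^d\ne1$. So these stalks are zero.
\end{proof}

\subsection{The Hecke property}
\label{sec_hecke}
The diagonal action of $G$ on $Y^\sharp$ makes both $\pi$ and $Y^\sharp\to G$ equivariant. The fibre of the latter over the unit is $B(\mu_n)$, with base point $\gs(1)$. Translating this fibre gives an equivariant isomorphism
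\begin{equation}
\label{eq_split}
G\times B(\mu_n)\iso Y^\sharp.
\end{equation}
Its restriction to $G$ is isomorphic to $\gs$. Indeed, $N_{\cT,\cF}\simeq\tau_\cT$ for trivial $\cF$, and two isomorphisms $\tau^n\iso i_X^*\lambda$ differ by the $n$-th power of a locally constant function. Thus $\pi\gs$ is the orbit map of the point $o=\pi\gs(1)\in Y^0$.

Let $\cL_\zeta$ be the rank one local system on $B(\mu_n)$ given by $\zeta$. In terms of (\ref{eq_split}), any genuine sheaf $F$ on $Y^\sharp$ is $\gs^*F\boxtimes\cL_\zeta$. In particular $W=AE\boxtimes\cL_\zeta$. If $M$ is an $E$-Hecke eigen-sheaf in degree zero, restricting $h$ to $G\times\{o\}$ gives $\gs^*\pi^*M\iso AE\otimes M_o$. Therefore
\begin{equation}
\label{eq_pullback}
\pi^*M\iso W\otimes M_o.
\end{equation}

Let $J$ be the Jacobian of $X$. Taking the fibre at $x_0$ identifies $i_X\colon G^0\to\Bun_T^0$ with the product of the maps
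$$
\Lambda^\sharp\otimes J\to\Lambda\otimes J\qquad\text{and}\qquad B(T^\sharp)\to B(T).
$$
The elementary divisors of $\Lambda^\sharp\subset\Lambda$ divide $n$, and their product is $e$. So the first map is an \'etale isogeny of degree $e^{2g}$. We denote its kernel by $\Sigma$. It is the set of isomorphism classes of $T^\sharp$-torsors $\cG$ with $i_X\cG$ trivial. The second map is a gerbe for the finite \'etale group $K=\on{Ker}(T^\sharp\to T)$.

\begin{proof}[Proof of Proposition~\ref{Pp_main}(i)]
The character structure of $AE$ identifies the pull-back of $W=AE\boxtimes\cL_\zeta$ under $G\times Y^\sharp\to Y^\sharp$ with $AE\boxtimes W$, compatibly with associativity and the unit. Since $\pi$ is equivariant, base change and the projection formula give
$$
a^*\pi_!W\iso(\id\times\pi)_!(AE\boxtimes W)\iso AE\boxtimes\pi_!W
$$
with the same compatibilities. The complex $\pi_!W$ is genuine because $W$ is.

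Over $Y^0$ the map $\pi$ is a $K$-gerbe followed by a finite \'etale map of degree $e^{2g}$. Both direct images along a $K$-gerbe are given by taking $K$-invariants. The points of $\pi^{-1}(Y^0)$ have automorphism group $T^\sharp\times\mu_n$, and $K$ lies in the connected group $T^\sharp$, so it acts trivially on $W$. Consequently,
\begin{equation}
\label{eq_rank}
\text{over $Y^0$, \ $\pi_!W=\pi_*W$ is a local system of rank $e^{2g}$.}
\end{equation}
By the Hecke property $\pi_!W$ is then a local system on every $Y^\mu$ with $\mu\in\Lambda^\sharp$. The other components do not meet the image of $\pi$.
\end{proof}

The Hecke property passes to subsystems, by connectedness.

\begin{Lm}
\label{Lm_sub}
Let $(M,h)$ be an $E$-Hecke eigen-sheaf which is a local system. Every subsystem $V\subset M|_{Y^0}$ extends to a subsystem $S\subset M$ with $h(a^*S)=AE\boxtimes S$. In particular, $S$ is an $E$-Hecke eigen-sheaf.
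\end{Lm}

\begin{proof}
For any subsystem $S\subset M$ and $\mu\in\Lambda^\sharp$ there is a unique subsystem $S_\mu\subset M$ such that
$$
h(a^*S)=AE\boxtimes S_\mu\quad\text{over }G^\mu\times Y.
$$
Indeed, as $AE$ has rank one, this equality over a single slice $\{\cT\}\times Y$ defines $S_\mu$. It then holds everywhere because $G^\mu$ is connected. The compatibilities of $h$ give $S_0=S$ and $(S_\mu)_\nu=S_{\mu+\nu}$.

Extend $V$ by zero to $Y$. Then $V_\mu$ is supported on $Y^{-\mu}$. So $S=\bigoplus_{\mu\in\Lambda^\sharp}V_\mu$ restricts to $V$ on $Y^0$, and $S_\nu=S$ for all $\nu\in\Lambda^\sharp$.
\end{proof}

\subsection{The rank count}
The following lemma is the key step.

\begin{Lm}
\label{Lm_twist}
There are pairwise non-isomorphic rank one local systems $L_\cG$ on $Y^0$, indexed by $\cG\in\Sigma$, such that $a_\cG^*V\simeq V\otimes L_\cG$ for every genuine local system $V$ on $Y^0$.
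\end{Lm}

\begin{proof}
Trivialize $i_X\cG$. By (\ref{eq_action}), $a_\cG$ becomes the map $(\cF,\cU)\mapsto(\cF,\cU\otimes Q_\cF)$, where
$$
Q_\cF=\tau_\cG\otimes\pair{i_\kappa\cG}{\cF}
$$
is a line bundle on $\Bun_T^0$ with a trivialization of $Q^n$. Let $P$ be the $\mu_n$-torsor of sections $q$ of $Q$ with $q^n=1$. Define $L_\cG$ as the pull-back to $Y^0$ of the local system associated with $P$ and $\zeta$. A local section $q$ of $P$ gives an isomorphism $\cU\iso\cU\otimes Q_\cF$, and hence a local isomorphism $V\iso a_\cG^*V$. Since $V$ is genuine, replacing $q$ by $uq$ with $u\in\mu_n(k)$ multiplies the latter by $\zeta(u)$. So these local isomorphisms glue to $V\otimes L_\cG\iso a_\cG^*V$.

We now recover $\cG$ from $L_\cG$. Pull-back of local systems along a gerbe is fully faithful, and $\zeta$ is injective. So $L_\cG$ determines $P$, and hence $Q$, up to isomorphism. For $\nu\in\Lambda$, restrict $Q$ along the map
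$$
X\to\Bun_T^0,\qquad x\mapsto\cO(\nu x-\nu x_0).
$$
By (\ref{eq_pairing}) the result is isomorphic to $\cL^\nu_{i_\kappa\cG}$. Thus $L_\cG$ determines $i_\kappa\cG$.

Finally, by the definition of $\Lambda^\sharp$, the map $\mu\mapsto(\mu,\kappa(\mu)/n)$ identifies $\Lambda^\sharp$ with the kernel of
$$
\Lambda\oplus\check\Lambda\to\check\Lambda,\qquad(\mu,\check\nu)\mapsto\kappa(\mu)-n\check\nu.
$$
The kernel of a map of lattices is a direct summand. So $(i_X,i_\kappa)\colon G\to\Bun_T\times\Bun_{\check T}$ has a left inverse. As $i_X\cG$ is trivial, $i_\kappa\cG$ determines $\cG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pp_main}(ii)]
Choose an irreducible subsystem $V\subset\pi_!W|_{Y^0}$, and let $r$ be its rank. By Lemma~\ref{Lm_sub} it extends to an $E$-Hecke eigen-sheaf $\cK_E\subset\pi_!W$.

\Step{1} For $\cG\in\Sigma$, Lemma~\ref{Lm_twist} and the Hecke property give
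$$
V\otimes L_\cG\simeq a_\cG^*V\simeq (AE)_\cG\otimes V\simeq V.
$$
So $L_\cG$ embeds in $V^*\otimes V$. These $e^{2g}$ subsystems are irreducible and pairwise non-isomorphic, hence their sum is direct. Therefore $r^2\ge e^{2g}$.

\Step{2} Using (\ref{eq_rank}) and adjunction, put
$$
\VV=\Hom_{Y^0}(V,\pi_!W)=\Hom_{\pi^{-1}(Y^0)}(\pi^*V,W).
$$
On the connected stack $\pi^{-1}(Y^0)$ the local system $W$ has rank one, and $\pi^*V\simeq W^{\oplus r}$ by (\ref{eq_pullback}). So $\dim\VV=r$. By Schur's lemma the evaluation map
$$
V\otimes\VV\to\pi_!W|_{Y^0}
$$
is injective. Its source has rank $r^2\ge e^{2g}$ and its target has rank $e^{2g}$. It is therefore an isomorphism, and $r=e^g$.

\Step{3} For $\mu\in\Lambda^\sharp$ choose $\cT\in G^{-\mu}(k)$. By the Hecke property, the isomorphism $a_\cT\colon Y^\mu\iso Y^0$ identifies the restrictions of $\cK_E$ and $\pi_!W$ to $Y^\mu$ with their restrictions to $Y^0$. This proves the assertions over $Y^\mu$. On the remaining components $\cK_E\subset\pi_!W=0$.
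\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_unique}]
Let $M$ be such an eigen-sheaf. By Proposition~\ref{Pp_vanishing} it is supported on the components covered by the \'etale map $\pi$, so it is a local system by (\ref{eq_pullback}). Over $Y^0$ it embeds in $\pi_*\pi^*M\simeq\pi_*W\otimes M_o$, which is a sum of copies of the irreducible local system $\cK_E|_{Y^0}$. Hence there is an isomorphism $M\iso\cK_E^{\oplus m}$ over $Y^0$. By Lemma~\ref{Lm_sub} its graph extends to an eigen-sheaf $S\subset M\oplus\cK_E^{\oplus m}$. The two projections from $S$ are morphisms of eigen-sheaves. They are isomorphisms over $Y^0$, and so, by translation, everywhere.
\end{proof}

\subsection{Example}
Let $T=\Gm$ and $\kappa(\mu,\nu)=d\mu\nu$ with $d$ even. Write $d/n=d'/e$ in lowest terms, so that $\Lambda^\sharp=e\ZZ$. After identifying $T^\sharp$ with $\Gm$ we have $i_X\cG=\cG^e$, $i_\kappa\cG=\cG^{d'}$ and $\Sigma=J[e]$. The restriction of $L_\cG$ along $x\mapsto\cO(x-x_0)$ is the Kummer local system of the line bundle $\cG^{d'}$. In this case the lower bound $r\ge e^g$ comes down to the injectivity of multiplication by $d'$ on $J[e]$.

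\end{document}
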